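# A short proof of the Pusateri–Soffer theorem on the quadratic Schrödinger equation with a large potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pusateri and Soffer proved that small localized solutions of the three-dimensional Schrödinger equation with nonlinearity $u^2$ and a large decaying potential are global and decay at an integrable rate. We give a short proof in physical space. It rests on a pseudo-conformal identity with a cubic correction, and on one integration by parts combined with Hardy's inequality. The only non-elementary estimate used is the linear $L^1\to L^\infty$ bound. The proof needs weaker hypotheses than the original and gives faster decay.

## 1. Introduction

Let $H=-\Delta+V$ on $\mathbb R^3$, with $V$ real. We study
$$
i\partial_tu=Hu+u^2,\qquad u(0)=u_0. \tag{1}
$$
Write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb R^3)}$, and
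$$
U(t)=e^{-itH},\qquad S(t)=e^{it\Delta},\qquad J(t)=x+2it\nabla=S(t)\,x\,S(-t).
$$
For a function of time, $Ju$ means $J(t)u(t)$. We assume the following.

> **(V)** For an integer $N\ge5$ and some $\beta>3$, we have $V\in H^N$ and $|V(x)|+|x\cdot\nabla V(x)|\le C\langle x\rangle^{-\beta}$. The operator $H$ has no eigenvalues, and zero is not a resonance.

A zero resonance is a solution $f\notin L^2$ of $Hf=0$ with $\langle x\rangle^{-\sigma}f\in L^2$ for all $\sigma>1/2$. No smallness or sign condition is imposed on $V$.

We quote two classical linear results, both valid under (V).

**(L1)** (Ikebe [11]; see also [16, §XI.6].) The spectrum of $H$ is purely absolutely continuous. The wave operators
$$W_\pm=\operatorname*{s-lim}_{T\to\pm\infty}U(-T)S(T)$$
exist and are unitary on $L^2$. The distorted Fourier transform associated with $H$ is $\widetilde f=\widehat{W^*f}$, where $W$ is one of $W_\pm$. Which one depends on the sign convention in the radiation condition, and we treat both.

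**(L2)** (Journé–Soffer–Sogge [12]; for $\beta>3$, Goldberg–Schlag [6, Theorem 2].) For $t\neq0$,
$$\|U(t)f\|_\infty\le C|t|^{-3/2}\|f\|_1 .$$

### Results

**Theorem 1.** *Assume (V), and let $0<\alpha<\frac12-\frac9{4N}$. There are $\bar\varepsilon,C>0$ with the following property. Let $g$ be any one of $u_0$, $W_+^*u_0$, $W_-^*u_0$, and suppose that*
$$
\|u_0\|_{H^N}+\|g\|_1+\|xg\|_2\le\varepsilon\le\bar\varepsilon. \tag{2}
$$
*Then (1) has a unique solution $u\in C(\mathbb R;H^N)$, and for all $t\in\mathbb R$,*
$$
\|u(t)\|_{H^N}+\|Ju(t)\|_2+\langle t\rangle^{1+\alpha}\|u(t)\|_\infty\le C\varepsilon. \tag{3}
$$
*Moreover, $U(-t)u(t)$ converges in $H^N$ as $t\to\pm\infty$.*

This contains the main theorem of Pusateri and Soffer.

**Corollary 2** ([15, Theorem 1.1]). *Let $N=2000$. Suppose that $V\in H^N$, that $\langle x\rangle^{210}\partial^\gamma V\in L^1$ for $|\gamma|\le210$, and that $H$ has no eigenvalues or resonances. If*
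$$
\|w_0\|_{H^N}+\|\nabla_k\widetilde{w_0}\|_2+\|\nabla_k^2\widetilde{w_0}\|_2\le\varepsilon_0
$$
*with $\varepsilon_0$ small enough, then $i\partial_tw+Hw=w^2$, $w(0)=w_0$, has a unique solution $w\in C(\mathbb R;H^N)$. For some $\alpha>0$ it satisfies*
$$
\|w(t)\|_{H^N}+\langle t\rangle^{1+\alpha}\|w(t)\|_\infty\lesssim\varepsilon_0 .
$$

*Proof.* We have $\langle x\rangle^5V\in W^{5,1}\subset W^{1,\infty}$, so (V) holds with $\beta=4$. The substitution $u(t)=-w(-t)$ turns the equation into (1), with $u_0=-w_0$. By (L1), $g=W^*u_0$ has Fourier transform $-\widetilde{w_0}$. Cauchy–Schwarz and Plancherel give
$$
\|g\|_1+\|xg\|_2\lesssim\|\langle x\rangle^2g\|_2\lesssim\|\widetilde{w_0}\|_{H^2}\lesssim\varepsilon_0 .
$$
Theorem 1 applies, for instance with $\alpha=0.498$. ∎

### Previous work

In three dimensions the quadratic power is the Strauss exponent [19], at which iteration with the linear decay estimates alone fails.

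For $V=0$, global existence is due to Hayashi and Naumkin [9]. Hayashi, Mizumachi and Naumkin [8] obtained the sharp decay $t^{-3/2}$. Germain, Masmoudi and Shatah [4] gave a proof by space-time resonances. Kawamoto, Masaki and Miyazaki [13] treated a class of non-gauge-invariant homogeneous nonlinearities in weighted spaces. Recently Bejenaru, Borges and Chan [1] reached small data in the critical space $\dot H^{-1/2}$, using trilinear restriction theory.

With a potential, Germain, Hani and Walsh [3] treated the non-resonant nonlinearity $\bar u^2$, and Léger [14] treated $u^2$ for small $V$. Oh, Pasqualotto and Tang [7] developed a physical-space method for variable coefficients and applied it to cubic nonlinearities.

For $u^2$ and large $V$, the only proof I know is that of [15], which gives an exponent $\alpha<1/4$. It expands the generalized eigenfunctions of $H$ and determines the singularities of the integral of a product of three of them. It then proves bilinear estimates for the resulting singular multipliers, and uses a resonance analysis to control two derivatives of the distorted Fourier profile.

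### What is new

The main contribution is the proof, which has two nonlinear steps.

1. **Integrable decay of $\|u\|_\infty$ bounds $\|Ju\|_2$.** The usual obstruction is the last term of $J(u^2)=2uJu-xu^2$, whose $L^2$ norm is of order $t^{-1/2}$ for a free wave. We show that its contribution cancels in the derivative of
$$\|Ju\|_2^2+4t^2\int(V+\operatorname{Re}u)|u|^2 .$$
2. **A bound on $\|Ju\|_2$ gives integrable decay.** One integration by parts in the explicit formula for $S(t-s)u(s)^2$ shows that the free Duhamel term is $O(t^{-3/2}\log t)$. Duhamel's formula transfers the decay from $S$ to $U$.

The proof uses no frequency decomposition, multiplier theorem, Strichartz estimate or second-order vector field. It also avoids the $L^p$ boundedness of wave operators, which [15] uses and which implies (L2).

As by-products, $N=2000$ becomes $N\ge5$, the conditions on $V$ and on the data are weaker, and the decay in the setting of [15] improves to $t^{-1.498}$. The bilinear theory of [15] and its auxiliary bounds on the distorted profile are not part of the statement of that theorem. We neither use nor reprove them.

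Several underlying ideas are known. The pseudo-conformal law for gauge-invariant equations is due to Ginibre and Velo [5]. Correcting an energy by a cubic term is a variant of Shatah's normal form method [18]; see [10]. The oscillation left in a non-gauge-invariant term after removing $e^{i|x|^2/4t}$ is a recurring tool in the work of Hayashi and Naumkin. Lemma 3 adapts an argument of Ginibre described in [17]. I have not found the identity in Lemma 6 for $u^2$ in the literature.

## 2. Preliminaries

Implicit constants depend only on $V,N,\alpha$.

**Sobolev bounds.** We use the standard product estimate $\|f^2\|_{H^N}\lesssim\|f\|_\infty\|f\|_{H^N}$, and
$$
\|U(t)f\|_{H^N}\lesssim\|f\|_{H^N}\qquad(t\in\mathbb R). \tag{4}
$$
To see (4), note that $U(t)$ preserves $\|f\|_2$ and the quadratic form of $H+1+\|V\|_\infty$, which is equivalent to $\|f\|_{H^1}^2$. Multiplication by $V$ is bounded on $H^j$ for $0\le j\le N$, so $\|f\|_{H^{j+2}}\approx\|Hf\|_{H^j}+\|f\|_{H^j}$. Since $U(t)$ commutes with $H$, (4) follows by induction.

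**Local theory.** Let $\Sigma$ be the space with norm $\|f\|_{H^N}+\|xf\|_2$. Since $xS(t)=S(t)(x-2it\nabla)$, the group $S(t)$ is strongly continuous on $\Sigma$. For $\lambda\in\{0,1\}$, the map $f\mapsto Vf+\lambda f^2$ is Lipschitz on bounded subsets of $\Sigma$. By the usual contraction argument (see [2]), the equation
$$
i\partial_tu=Hu+\lambda u^2 \tag{5}
$$
with data in $\Sigma$ has a maximal solution, continuous in $\Sigma$ and $C^1$ in $H^{N-2}$. The solution continues as long as its $\Sigma$ norm stays bounded, and it is global if $\lambda=0$. Uniqueness holds among all solutions continuous in $H^N$, by Gronwall's inequality for the $L^2$ norm of a difference.

**A local norm.** Put
$$
\|f\|_*=\sup_{y\in\mathbb R^3}\|f\|_{L^2(B(y,1))}\lesssim\min(\|f\|_2,\|f\|_\infty).
$$
The Gagliardo–Nirenberg inequality, applied to $f$ times translates of a fixed cutoff, gives
$$
\|f\|_\infty\lesssim\|f\|_*^{1-\theta}\|f\|_{H^N}^{\theta},\qquad\theta=\frac3{2N}. \tag{6}
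$$
Summing over the unit balls centered on $\mathbb Z^3$ and using $\beta>3$, we get
$$
\|Vf\|_1+\|Vf\|_2\lesssim\|f\|_*,\qquad\int\big(|V|+|x\cdot\nabla V|\big)|f|^2\lesssim\|f\|_*^2. \tag{7}
$$

**Lemma 3** (transfer of decay). *Let $1<\kappa\le3/2$, and let $I$ be an interval. Suppose that $w,h\in C(I;H^2)\cap C^1(I;L^2)$ solve*
$$
i\partial_tw=Hw+F,\qquad i\partial_th=-\Delta h+F,
$$
*and that $w(T)=h(T)$ for some $T\in I$. Then, with $C_\kappa$ independent of $I$ and $T$,*
$$
\sup_{t\in I}\,\langle t\rangle^\kappa\|w(t)\|_*\le C_\kappa\sup_{t\in I}\,\langle t\rangle^\kappa\|h(t)\|_* .
$$

*Proof.* We have $i\partial_t(w-h)=H(w-h)+Vh$, so
$$
w(t)=h(t)-i\int_T^tU(t-s)Vh(s)\,ds .
$$
Use unitarity for $|t-s|\le1$, (L2) for $|t-s|>1$, and then (7). This gives
$$\|U(t-s)Vh(s)\|_*\lesssim\langle t-s\rangle^{-3/2}\|h(s)\|_* .$$
Finally, $\int_{\mathbb R}\langle t-s\rangle^{-3/2}\langle s\rangle^{-\kappa}ds\le C_\kappa\langle t\rangle^{-\kappa}$, as one sees by splitting the integral at $|s|=|t|/2$. ∎

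## 3. One oscillatory integral

**Lemma 4.** *Let $v\in H^1(\mathbb R^3)$ and $F\in W^{1,1}(\mathbb R^3)$ satisfy $|\nabla F|\le M|v||\nabla v|$. Then for all $a>0$ and $y\in\mathbb R^3$,*
$$
\Big|\int e^{ia|x-y|^2}F(x)\,dx\Big|\le\frac{2M}{a}\|\nabla v\|_2^2 .
$$

*Proof.* By translation, assume $y=0$. The function
$$
G(r)=\int_0^re^{ia\rho^2}\rho^2\,d\rho=\frac1{2ia}\Big(re^{iar^2}-\int_0^re^{ia\rho^2}d\rho\Big)
$$
satisfies $|G(r)|\le r/a$. The vector field $X=G(|x|)\,x/|x|^3$ is smooth and bounded, with $\operatorname{div}X=e^{ia|x|^2}$ and $|X|\le1/(a|x|)$. Hence
$$
\Big|\int e^{ia|x|^2}F\Big|=\Big|\int X\cdot\nabla F\Big|\le\frac Ma\Big\|\frac v{|x|}\Big\|_2\|\nabla v\|_2 .
$$
Hardy's inequality $\|v/|x|\|_2\le2\|\nabla v\|_2$ finishes the proof. ∎

**Corollary 5.** *Let $f\in\Sigma$ and $s>0$. Then*
$$
s\,\Big|\int f^n|f|^2\Big|\lesssim\|f\|_\infty^n\,\|J(s)f\|_2^2\qquad(n=1,2), \tag{8}
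$$
$$
\|S(t-s)(f^2)\|_\infty\lesssim\frac{\|J(s)f\|_2^2}{t\,s\,\sqrt{t-s}}\qquad(t>s). \tag{9}
$$

*Proof.* Write $f=e^{i|x|^2/4s}v$. Then $|v|=|f|$ and $|\nabla v|=|J(s)f|/(2s)$.

For (8), apply Lemma 4 with $F=v^n|v|^2$, $a=n/(4s)$ and $M=(n+2)\|f\|_\infty^n$.

For (9), use the explicit kernel of $S$:
$$
\big|S(t-s)(f^2)(z)\big|=\big(4\pi(t-s)\big)^{-3/2}\,\Big|\int\exp\Big(\frac{i|x-z|^2}{4(t-s)}+\frac{i|x|^2}{2s}\Big)v(x)^2\,dx\Big| .
$$
After completing the square, the phase equals $a|x-y|^2$ plus a constant, for some $y$, where
$$
a=\frac1{4(t-s)}+\frac1{2s}\ge\frac t{4s(t-s)} .
$$
Lemma 4 with $F=v^2$ therefore bounds this expression by
$$
C(t-s)^{-3/2}\cdot\frac{s(t-s)}t\cdot\frac{\|J(s)f\|_2^2}{s^2},
$$
which is (9). ∎

## 4. The pseudo-conformal identity

For complex vectors, $A\cdot B=\sum_jA_jB_j$, without conjugation.

**Lemma 6.** *Let $u\in C(I;\Sigma)$ solve (5) with $\lambda\in\{0,1\}$, and put*
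$$
E(t)=\|Ju\|_2^2+4t^2\int(V+\lambda\operatorname{Re}u)|u|^2 .
$$
*Then $E\in C^1(I)$ and*
$$
E'=4t\int(2V+x\cdot\nabla V)|u|^2+\lambda R, \tag{10}
$$
*where*
$$
R=\operatorname{Im}\int\Big(4u|Ju|^2-2\bar u\,Ju\cdot Ju+12t^2Vu|u|^2+8t^2u^2|u|^2\Big)-4t\operatorname{Re}\int u|u|^2 .
$$

*Proof.* Put
$$
P=2it\nabla u,\qquad A=Ju=xu+P,\qquad j=\operatorname{Im}(\bar u\nabla u),\qquad F=Vu+\lambda u^2 .
$$
Since $F\in C(I;\Sigma)$, Duhamel's formula shows that $S(-t)A=xS(-t)u$ is $C^1$ in $L^2$, with derivative $-iS(-t)JF$. Thus $\frac d{dt}\|A\|_2^2=2\operatorname{Im}\int JF\cdot\bar A$. Now
$$
JF=(V+\lambda u)A+2it\,u\nabla V+\lambda uP,\qquad\operatorname{Re}(u\bar A)=x|u|^2-2tj .
$$
Therefore
$$
\frac d{dt}\|A\|_2^2=4t\int(x\cdot\nabla V)|u|^2-8t^2\int\nabla V\cdot j+2\lambda\operatorname{Im}\int\big(u|A|^2+uP\cdot\bar A\big). \tag{11}
$$
From $\partial_t|u|^2=-2\operatorname{div}j+2\lambda|u|^2\operatorname{Im}u$ we get
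$$
\frac d{dt}\Big(4t^2\int V|u|^2\Big)=8t\int V|u|^2+8t^2\int\nabla V\cdot j+8\lambda t^2\operatorname{Im}\int Vu|u|^2. \tag{12}
$$
For $\lambda=0$, the sum of (11) and (12) is (10).

Now let $\lambda=1$ and $Q=\int u|u|^2$. Insert $u_t=i\Delta u-iVu-iu^2$ into $Q'=\int(2|u|^2u_t+u^2\bar u_t)$. Integration by parts gives
$$\int\big(2|u|^2\Delta u-u^2\Delta\bar u\big)=-2\int\bar u\,\nabla u\cdot\nabla u,$$
so
$$
Q'=-i\int\big(2\bar u\,\nabla u\cdot\nabla u+Vu|u|^2+2u^2|u|^2-|u|^4\big).
$$
The term $|u|^4$ does not contribute to the real part. Since $4t^2\nabla u\cdot\nabla u=-P\cdot P$,
$$
\frac d{dt}\big(4t^2\operatorname{Re}Q\big)=8t\operatorname{Re}Q+\operatorname{Im}\int\big(-2\bar u\,P\cdot P+4t^2Vu|u|^2+8t^2u^2|u|^2\big). \tag{13}
$$

It remains to combine the terms containing $P$ in (11) and (13). From $A=xu+P$,
$$
\begin{aligned}
uP\cdot\bar A&=u|A|^2-u^2\,x\cdot\bar P-|x|^2u|u|^2,\\
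\bar u\,P\cdot P&=\bar u\,A\cdot A-2|u|^2\,x\cdot P-|x|^2u|u|^2 .
\end{aligned}
$$
Subtract, and use $2|u|^2P-u^2\bar P=2it\nabla(u|u|^2)$. This gives the key cancellation:
$$
uP\cdot\bar A-\bar u\,P\cdot P=u|A|^2-\bar u\,A\cdot A+2it\,x\cdot\nabla(u|u|^2).
$$
The last term has integral $-6itQ$, so
$$
2\operatorname{Im}\int\big(uP\cdot\bar A-\bar u\,P\cdot P\big)=2\operatorname{Im}\int\big(u|A|^2-\bar u\,A\cdot A\big)-12t\operatorname{Re}Q .
$$
Substituting this into the sum of (11), (12) and (13) gives (10). ∎

## 5. The initial data

The linear case of Lemma 6 converts hypothesis (2) into the two facts about $u_0$ that we need.

**Lemma 7.** *If (2) holds, then*
$$
\|xu_0\|_2\lesssim\varepsilon,\qquad\|U(t)u_0\|_*\lesssim\varepsilon\langle t\rangle^{-3/2}\quad(t\in\mathbb R). \tag{14}
$$

*Proof.* Write $[\phi]=\|\phi\|_1+\|\langle x\rangle\phi\|_2$. Since $\|g\|_2=\|u_0\|_2$, we have $[g]\lesssim\varepsilon$.

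Let $\phi\in C_c^\infty$ and $T\in\mathbb R$, and put $w(t)=U(t-T)S(T)\phi$. Then $w\in C(\mathbb R;\Sigma)$ solves (5) with $\lambda=0$. The free wave satisfies $\|S(t)\phi\|_*\lesssim[\phi]\langle t\rangle^{-3/2}$ and agrees with $w$ at time $T$. By Lemma 3, uniformly in $T$,
$$
\|w(t)\|_*\lesssim[\phi]\langle t\rangle^{-3/2}. \tag{15}
$$
For the energy $E$ of $w$ we have
$$E(0)=\|xw(0)\|_2^2,\qquad E(T)=\|x\phi\|_2^2+4T^2\int V|w(T)|^2 .$$
By (10), (7) and (15), again uniformly in $T$,
$$
\|xw(0)\|_2^2\lesssim[\phi]^2\Big(1+\frac{T^2}{\langle T\rangle^3}+\int_{\mathbb R}\frac{|t|}{\langle t\rangle^3}\,dt\Big)\lesssim[\phi]^2. \tag{16}
$$

Choose $\phi_n\in C_c^\infty$ with $[\phi_n-g]\to0$. Take $T_n=0$ if $g=u_0$, and $T_n=\pm n$ if $g=W_\pm^*u_0$. The corresponding solutions satisfy $w_n(0)=U(-T_n)S(T_n)\phi_n\to u_0$ in $L^2$. Hence $w_n(t)\to U(t)u_0$ in $L^2$ for every $t$. Passing to the limit in (15), and in (16) by Fatou's lemma, gives (14). ∎

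## 6. Proof of Theorem 1

By Lemma 7, $u_0\in\Sigma$. Let $u\in C([0,T_{\max});\Sigma)$ be the maximal forward solution. Put
$$m(t)=\|u(t)\|_\infty,\qquad\kappa=\frac{1+\alpha}{1-\theta},$$
with $\theta$ as in (6). The restriction on $\alpha$ gives $1<\kappa<3/2$.

Suppose that, for some $T<T_{\max}$,
$$
m(t)\le\eta\langle t\rangle^{-1-\alpha}\qquad(0\le t\le T), \tag{17}
$$
where $\varepsilon\le\eta\le\eta_0$ and $\eta_0\le1$ is a small constant fixed in Step 2. The estimates below hold on $[0,T]$, with constants independent of $T,\varepsilon,\eta$. From (17),
$$
t\,m(t)\le\eta,\qquad\int_0^Tm\,dt\lesssim\eta,\qquad\int_0^Tt\,m^2\,dt\lesssim\eta^2. \tag{18}
$$

**Step 1: the Sobolev norm.** Duhamel's formula, (4) and the product estimate give
$$
\|u(t)\|_{H^N}\lesssim\varepsilon+\int_0^tm(s)\|u(s)\|_{H^N}\,ds .
$$
By (18) and Gronwall's inequality,
$$
\|u(t)\|_{H^N}\lesssim\varepsilon. \tag{19}
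$$

**Step 2: the weighted norm.** Let $K=\sup_{[0,T]}\|Ju\|_2^2$, which is finite. Let $E$ be the energy of Lemma 6 with $\lambda=1$. We estimate $\int u|u|^2$ and $\int u^2|u|^2$ by (8). In the other integrals we use $|u|\le m$ and $V,\ x\cdot\nabla V\in L^1$. This gives
$$
\big|E-\|Ju\|_2^2\big|\lesssim t^2m^2+tmK,\qquad|E'|\lesssim(1+tm)\big(tm^2+mK\big).
$$
Also $E(0)=\|xu_0\|_2^2\lesssim\varepsilon^2\le\eta^2$. Integrating and using (18), we obtain $K\lesssim\eta^2+\eta K$. For $\eta_0$ small enough the last term is absorbed, so
$$
\|Ju(t)\|_2\lesssim\eta. \tag{20}
$$

**Step 3: decay.** Consider the free Duhamel term
$$
h(t)=-i\int_0^tS(t-s)\big(u(s)^2\big)\,ds .
$$
For $t\le2$, (19) gives $\|h(t)\|_2\lesssim\eta^2$. For $t\ge2$, we split the integral at $s=1$. On $[0,1]$ we use the free dispersive estimate and $\|u^2\|_1\lesssim\eta^2$. On $[1,t]$ we use (9) and (20). Thus
$$
\|h(t)\|_\infty\lesssim\eta^2\int_0^1\frac{ds}{(t-s)^{3/2}}+\frac{\eta^2}t\int_1^t\frac{ds}{s\sqrt{t-s}}\lesssim\eta^2\,t^{-3/2}\log t .
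$$
Since $\kappa<3/2$, in both cases $\|h(t)\|_*\lesssim\eta^2\langle t\rangle^{-\kappa}$.

The function $w=u-U(t)u_0$ solves $i\partial_tw=Hw+u^2$, and $w(0)=h(0)=0$. Lemma 3 and (14) therefore give
$$
\|u(t)\|_*\lesssim(\varepsilon+\eta^2)\langle t\rangle^{-\kappa}.
$$
Interpolating with (19) by means of (6), we conclude that
$$
m(t)\le C_1(\varepsilon+\eta^2)\langle t\rangle^{-1-\alpha}. \tag{21}
$$

**Step 4: conclusion.** Enlarge $C_1$ so that $C_1\ge1$ and $\|f\|_\infty\le C_1\|f\|_{H^N}$ for all $f$. Set $\eta=4C_1\varepsilon$, and choose $\bar\varepsilon$ so small that $\eta\le\eta_0$ and $\eta^2\le\varepsilon$. Then $m(0)\le\eta/4$, and (21) improves (17) by replacing $\eta$ with $\eta/2$.

Since $m$ is continuous, (17) holds on all of $[0,T_{\max})$, and so do (19) and (20). In particular,
$$\|xu(t)\|_2\le\|Ju(t)\|_2+2t\|\nabla u(t)\|_2\lesssim\varepsilon\langle t\rangle .$$
The $\Sigma$ norm is thus bounded on bounded intervals. Hence $T_{\max}=\infty$, and (3) holds for $t\ge0$.

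For negative times, note that $u(t)\mapsto\overline{u(-t)}$ preserves the equation and the left side of (3). The argument above used only $\|u_0\|_{H^N}\le\varepsilon$ and (14). These also hold for $\bar u_0$, because $U(t)\bar u_0=\overline{U(-t)u_0}$.

Uniqueness was noted in Section 2. Finally, (3) and (4) give
$$
\big\|\partial_t\big(U(-t)u(t)\big)\big\|_{H^N}\lesssim\|u(t)^2\|_{H^N}\lesssim\varepsilon^2\langle t\rangle^{-1-\alpha}.
$$
This is integrable, so $U(-t)u(t)$ converges in $H^N$ as $t\to\pm\infty$. ∎

## References

1. I. Bejenaru, V. Borges, T. Chan, *Transference theory for the trilinear restriction estimate and an application to the quadratic NLS in 3D*, arXiv:2610.22237.
2. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, Amer. Math. Soc., 2003.
3. P. Germain, Z. Hani, S. Walsh, *Nonlinear resonances with a potential: multilinear estimates and an application to NLS*, Int. Math. Res. Not. (2015); arXiv:1303.4354.
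4. P. Germain, N. Masmoudi, J. Shatah, *Global solutions for 3D quadratic Schrödinger equations*, Int. Math. Res. Not. (2009), 414–432.
5. J. Ginibre, G. Velo, *On a class of nonlinear Schrödinger equations. II. Scattering theory, general case*, J. Funct. Anal. 32 (1979), 33–71.
6. M. Goldberg, W. Schlag, *Dispersive estimates for Schrödinger operators in dimensions one and three*, Comm. Math. Phys. 251 (2004), 157–178; arXiv:math/0306108.
7. S.-J. Oh, F. Pasqualotto, N. Tang, *The good commutator approach to global asymptotics for the Schrödinger equation with variable coefficients*, arXiv:2608.00268.
8. N. Hayashi, T. Mizumachi, P. I. Naumkin, *Time decay of small solutions to quadratic nonlinear Schrödinger equations in 3D*, Differential Integral Equations 16 (2003), 159–179.
9. N. Hayashi, P. I. Naumkin, *On the quadratic nonlinear Schrödinger equation in three space dimensions*, Int. Math. Res. Not. (2000), 115–132.
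10. J. K. Hunter, M. Ifrim, D. Tataru, T. K. Wong, *Long time solutions for a Burgers–Hilbert equation via a modified energy method*, Proc. Amer. Math. Soc. 143 (2015), 3407–3412.
11. T. Ikebe, *Eigenfunction expansions associated with the Schroedinger operators and their applications to scattering theory*, Arch. Rational Mech. Anal. 5 (1960), 1–34.
12. J.-L. Journé, A. Soffer, C. D. Sogge, *Decay estimates for Schrödinger operators*, Comm. Pure Appl. Math. 44 (1991), 573–604.
13. M. Kawamoto, S. Masaki, H. Miyazaki, *Global well-posedness and scattering in weighted space for nonlinear Schrödinger equations below the Strauss exponent without gauge-invariance*, Math. Ann. 392 (2025), 1051–1097; correction, arXiv:2606.16263.
14. T. Léger, *Global existence and scattering for quadratic NLS with potential in 3D*, arXiv:1804.09865.
15. F. Pusateri, A. Soffer, *Bilinear estimates in the presence of a large potential and a critical NLS in 3d*, arXiv:2003.00312.
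16. M. Reed, B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory*, Academic Press, 1979.
17. W. Schlag, *Dispersive estimates for Schrödinger operators: a survey*, in Mathematical Aspects of Nonlinear Dispersive Equations, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 255–285.
18. J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985), 685–696.
19. W. A. Strauss, *Nonlinear scattering theory at low energy*, J. Funct. Anal. 41 (1981), 110–133.
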